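\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\nh}{\mathcal{N}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of orbital stability for\\
coupled nonlinear Schr\"odinger equations}
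\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maia, Montefusco and Pellacci proved that the ground states of two weakly
coupled, $L^{2}$-subcritical Schr\"odinger equations form an orbitally stable
set. We give a short self-contained proof, for all dimensions, frequencies and
positive couplings. Compactness comes from one explicit inequality: when a
function is almost optimal in the Sobolev inequality, little of its potential
energy lies far from a hyperplane that cuts this energy in half. No
concentration-compactness, Brezis--Lieb lemma or Ekeland principle is needed.
The stability of the scalar and of the vector bound states follows.
\end{abstract}

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{schr}
\begin{cases}
i\partial_{t}\phi_{1}+\Delta\phi_{1}+\left(|\phi_{1}|^{2p-2}
 +\beta|\phi_{2}|^{p}|\phi_{1}|^{p-2}\right)\phi_{1}=0,\\
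i\partial_{t}\phi_{2}+\Delta\phi_{2}+\left(|\phi_{2}|^{2p-2}
 +\beta|\phi_{1}|^{p}|\phi_{2}|^{p-2}\right)\phi_{2}=0,\\
\Phi(0)=\Phi^{0},
\end{cases}
\end{equation}
for $\Phi=(\phi_{1},\phi_{2}):\R\times\R^{n}\to\C^{2}$, with $\beta\geq0$ and
\begin{equation}\label{pzero}
1<p<1+\frac2n .
\end{equation}
The cubic case is a standard model for light travelling along a birefringent
fiber. Given $\om_{1},\om_{2}>0$, the standing wave
$(e^{i\om_{1}t}u_{1},e^{i\om_{2}t}u_{2})$ satisfies the equations exactly when
\begin{equation}\label{ell}
\begin{cases}
-\Delta u_{1}+\om_{1}u_{1}=\left(|u_{1}|^{2p-2}
 +\beta|u_{2}|^{p}|u_{1}|^{p-2}\right)u_{1},\\
-\Delta u_{2}+\om_{2}u_{2}=\left(|u_{2}|^{2p-2}
 +\beta|u_{1}|^{p}|u_{2}|^{p-2}\right)u_{2}.
\end{cases}
\end{equation}
The nontrivial solutions of \eqref{ell} of least action are the ground states.

Orbital stability of ground states was established for one equation by
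Cazenave and Lions \cite{cl}, and for \eqref{schr} by Maia, Montefusco and
Pellacci \cite{mmp}. The latter paper also treats two families of bound states,
building on work of Ohta \cite{oh}. The variational proofs have two parts:
\begin{itemize}
\item[(a)] the conserved quantities are related to the minimization problem
that defines the ground states;
\item[(b)] minimizing sequences are shown to be compact up to translations.
\end{itemize}
In \cite{mmp}, part (a) rests on the Pohozaev identity and on a bijection
between the critical points of two constrained problems. Part (b) rests on
Ekeland's principle and on the analysis of Palais--Smale sequences in
\cite{mmp06}. Correia \cite{co2}, who allows more components and couplings of
either sign, shortened (a) by means of the sharp Gagliardo--Nirenberg inequality
(see \cite{w} for one equation). He takes (b) from \cite{co1}, where it is
obtained by iterating the concentration-compactness principle \cite{lions}.

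The shortest route to (b) that we know is the one presented in
\cite[Sections 2 and 3.2]{sa}. One first finds translations giving a nonzero
weak limit, by a lemma of Lieb \cite{lieb} or of Lions \cite{lions}. One then
splits the sequence by the Brezis--Lieb lemma \cite{bl}, and discards the
remainder by strict subadditivity. For the critical Sobolev inequality, Dietze
and Nam \cite{dn} center the sequence with the concentration function, and
then use a partition of unity, a pigeonhole argument on annuli and the
Brezis--Lieb lemma.

Here all of these steps are replaced by one estimate, Lemma \ref{half}. We put
the origin at the coordinatewise median of the potential energy density and we
cut along a half-space. One of the two pieces lives on a set of probability at
most $1/2$, so H\"older's inequality gains the factor $2^{1-1/p}>1$ on it. This
gain bounds the tail directly, and no vanishing or dichotomy has to be
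discussed.

Applying the sharp inequality to each piece of a partition of unity is an old
idea, used in \cite{lions,dn}. The identity \eqref{ims} below is the IMS
formula \cite{cfks}, and centering at a median is borrowed from the theory of
concentration of measure \cite{gm}. Our contribution is their combination in
Lemma \ref{half}, which we have not found in the literature. For (a) we follow
the idea of \cite{co2}, arranged so that the Pohozaev identity is not needed.
The reduction of the bound states to one equation follows \cite{oh,mmp,co2}.

Section \ref{setting} contains the definitions and the statements, Section
\ref{mini} the variational results, and Section \ref{proofs} the stability
proofs. Some comments close the paper. The whole proof for ground states is in
Subsections \ref{mground} and \ref{pground}.

\section{Setting of the problem and main results}\label{setting}

On $\HH=H^{1}(\R^{n},\C^{2})$ we use the Hilbert norm
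\[
\|U\|^{2}=\|\nabla U\|_{2}^{2}+\|U\|_{2,\om}^{2},\qquad
\|U\|_{2,\om}^{2}=\om_{1}\|u_{1}\|_{2}^{2}+\om_{2}\|u_{2}\|_{2}^{2},
\]
and $\dist$ is the associated distance. For a scalar function with frequency
$\om$ we write likewise $\|u\|^{2}=\|\nabla u\|_{2}^{2}+\om\|u\|_{2}^{2}$. Set
\[
G(\xi)=|\xi_{1}|^{2p}+|\xi_{2}|^{2p}+2\beta|\xi_{1}\xi_{2}|^{p},\qquad
P(U)=\int_{\R^{n}}G(U).
\]
The energy and the action are
\[
\E(U)=\frac12\|\nabla U\|_{2}^{2}-\frac1{2p}P(U),\qquad
\I(U)=\frac12\|U\|^{2}-\frac1{2p}P(U).
\]
As in \cite{mmp}, the Cauchy theory (see \cite{fm}) is part of the setting. By
a solution of \eqref{schr} we mean a global $\HH$-valued solution satisfying
\begin{equation}\label{cons}
\|\phi_{j}(t)\|_{2}=\|\phi_{j}^{0}\|_{2}\quad(j=1,2),\qquad
\E(\Phi(t))=\E(\Phi^{0}).
\end{equation}
We use nothing else about the flow, not even uniqueness.

\begin{definition}
The set $\G$ of ground states consists of the minimizers of $\I$ on the Nehari
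manifold
\[
\nh=\{U\in\HH\setminus\{0\}:\ \|U\|^{2}=P(U)\}.
\]
\end{definition}

\begin{definition}
A set $\F\subset\HH$ is orbitally stable if to each $\eps>0$ there corresponds
$\delta>0$ such that every solution of \eqref{schr} with
$\dist(\Phi^{0},\F)<\delta$ satisfies $\sup_{t\geq0}\dist(\Phi(t),\F)<\eps$.
\end{definition}

The main result is Theorem 2.7 of \cite{mmp}.

\begin{theorem}\label{main}
Under \eqref{pzero}, $\G$ is nonempty and orbitally stable for all
$\beta,\om_{1},\om_{2}>0$.
\end{theorem}

To describe the bound states we recall a classical fact, which plays no role
in the proof of Theorem \ref{main} (see \cite{k} and \cite[Section 8.1]{caz}).
For $\om>0$, $\beta\geq0$ and $p$ as in \eqref{pzero}, the equation
\begin{equation}\label{single}
-\Delta u+\om u=(1+\beta)|u|^{2p-2}u
\end{equation}
has exactly one positive radial solution $z_{\beta}^{\om}\in H^{1}(\R^{n})$, and
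the minimizers of its action on its Nehari manifold form the set
\[
\Orb_{\beta}^{\om}=\{e^{i\theta}z_{\beta}^{\om}(\cdot-y):\
\theta\in\R,\ y\in\R^{n}\}.
\]

\begin{definition}
The set of scalar states is
$\Se=(\Orb_{0}^{\om_{1}}\times\{0\})\cup(\{0\}\times\Orb_{0}^{\om_{2}})$.
When $\om_{1}=\om_{2}=\om$, we let $\B$ be the set of minimizers of $\I$ on
\[
\nh_{2}=\{U\in\HH:\ u_{j}\neq0,\
\|u_{j}\|^{2}=\|u_{j}\|_{2p}^{2p}+\beta\|u_{1}u_{2}\|_{p}^{p}
\ \text{ for }j=1,2\},
\]
and we put
\[
\Z=\{(e^{i\theta_{1}}z_{\beta}^{\om}(\cdot-y),
e^{i\theta_{2}}z_{\beta}^{\om}(\cdot-y)):\
\theta_{1},\theta_{2}\in\R,\ y\in\R^{n}\}.
\]
\end{definition}

The same argument yields the other two stability theorems of \cite{mmp}
(Theorems 2.8 and 2.11 there).

\begin{theorem}\label{main2}
Under \eqref{pzero}, $\Se$ is orbitally stable for all
$\beta,\om_{1},\om_{2}>0$.
\end{theorem}

\begin{theorem}\label{main3}
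Under \eqref{pzero}, and if $\om_{1}=\om_{2}>0$, the set $\B$ is orbitally
stable for all $\beta\geq0$ and the set $\Z$ is orbitally stable for all
$\beta>0$.
\end{theorem}

\begin{remark}
Theorem 2.10 of \cite{mmp} identifies $\B$ with $\Z$. This fails for some values
of the parameters (Remark \ref{differ}), which is why Theorem \ref{main3} covers
both sets.
\end{remark}

\section{Minimization Problems}\label{mini}

\subsection{Ground states}\label{mground}

In this subsection we only use that $G$ is of class $C^{1}$, positive away from
the origin and homogeneous of degree $2p$. Hence everything applies to
\eqref{single} as well, with $G(\xi)=(1+\beta)|\xi|^{2p}$. Since
$|\nabla G(\xi)|\leq C|\xi|^{2p-1}$, the map $U\mapsto\int_{\Omega}G(U)$ is
Lipschitz on bounded subsets of $L^{2p}(\Omega)$, for any open set $\Omega$.

Let $d=\inf_{\nh}\|U\|^{2}$. The Sobolev inequality $P(U)\leq C\|U\|^{2p}$ shows
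that $d>0$. If $U\neq0$ and $t^{2p-2}=\|U\|^{2}/P(U)$, then $tU\in\nh$, so
$t^{2}\|U\|^{2}\geq d$. In other words,
\begin{equation}\label{sob}
d^{1-1/p}P(U)^{1/p}\leq\|U\|^{2}\qquad\text{for all }U\in\HH.
\end{equation}
On $\nh$ we have $\I(U)=\frac{p-1}{2p}\|U\|^{2}$, and therefore
\begin{equation}\label{G}
\G=\{U\in\HH:\ \|U\|^{2}=P(U)=d\}.
\end{equation}
Define
\[
\sigma=\frac{n(p-1)}2,\qquad \gamma=\frac{p-\sigma}{p}\,d,\qquad
c=\frac{\sigma-1}{2p}\,d .
\]
Condition \eqref{pzero} says that $0<\sigma<1$. The first lemma settles part
(a).

\begin{lemma}\label{energy}
Every $U\in\G$ has $\|U\|_{2,\om}^{2}=\gamma$ and $\E(U)=c$. Moreover, if
$\|U_{k}\|_{2,\om}^{2}\to\gamma$ and $\limsup\E(U_{k})\leq c$, then
$\|U_{k}\|^{2}\to d$ and $P(U_{k})\to d$.
\end{lemma}

\begin{proof}
For $U\neq0$ define $a,q,b>0$ by $\|\nabla U\|_{2}^{2}=\frac{\sigma}{p}da$,
$\|U\|_{2,\om}^{2}=\gamma q$ and $P(U)=db$. Then
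\[
\|U\|^{2}=d\,\frac{\sigma a+(p-\sigma)q}{p},\qquad
\E(U)=\frac d{2p}(\sigma a-b).
\]
For $\lambda^{2}=q/a$, the function $U(\lambda\,\cdot)$ has squared norm
$\lambda^{-n}dq$. So \eqref{sob}, applied to this function, reads
$\lambda^{-n}b\leq(\lambda^{-n}q)^{p}$, that is,
\begin{equation}\label{gn}
b\leq a^{\sigma}q^{p-\sigma}.
\end{equation}
If $U\in\G$, then
$\frac{\sigma}{p}a+(1-\frac{\sigma}{p})q=1=b^{1/p}\leq
a^{\sigma/p}q^{1-\sigma/p}$. The equality case of the arithmetic-geometric mean
inequality gives $a=q=1$, which proves the first claim.

For the sequence $U_{k}$ we have $q_{k}\to1$ and
\[
\sigma a_{k}+1-\sigma\leq b_{k}+o(1)\leq a_{k}^{\sigma}q_{k}^{p-\sigma}+o(1).
\]
As $\sigma<1$, the sequence $a_{k}$ is bounded. Each of its limit points
satisfies $\sigma a+1-\sigma\leq a^{\sigma}$, so it equals $1$ by strict
concavity. Thus $a_{k}\to1$, and then $b_{k}\to1$.
\end{proof}

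The next estimate is the key to part (b).

\begin{lemma}\label{half}
Let $U\in\HH\setminus\{0\}$ and let $\mu$ be the probability measure
$G(U)\,dx/P(U)$. If $\nu$ is a unit vector with $\mu\{x\cdot\nu>0\}\leq1/2$,
then for all $R>0$
\[
1+\left(2^{1-1/p}-1\right)\mu\{x\cdot\nu>R\}\leq
\frac{\|U\|^{2}+(\pi/2R)^{2}\,\|U\|_{2}^{2}}{d^{1-1/p}P(U)^{1/p}} .
\]
\end{lemma}

\begin{proof}
Call $K$ the denominator on the right. If $h\geq0$ is bounded and Lipschitz,
then $P(hU)=P(U)\int h^{2p}d\mu$. So H\"older's inequality and \eqref{sob} give
\begin{equation}\label{holder}
K\int h^{2}d\mu\leq\mu\{h>0\}^{1-1/p}\,K\Big(\int h^{2p}d\mu\Big)^{1/p}
\leq\mu\{h>0\}^{1-1/p}\,\|hU\|^{2}.
\end{equation}
Let $\vartheta(x)=\frac{\pi}{2}\min\{1,(x\cdot\nu)_{+}/R\}$, $f=\cos\vartheta$
and $g=\sin\vartheta$. Since $f^{2}+g^{2}=1$ and $f\nabla f+g\nabla g=0$,
\begin{equation}\label{ims}
\|fU\|^{2}+\|gU\|^{2}=\|U\|^{2}+\int|\nabla\vartheta|^{2}|U|^{2}
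\leq\|U\|^{2}+(\pi/2R)^{2}\,\|U\|_{2}^{2}.
\end{equation}
Since $\mu\{f>0\}\leq1$ and $\mu\{g>0\}\leq1/2$, \eqref{holder} shows that the
left side of \eqref{ims} is at least
\[
K\int\left(f^{2}+2^{1-1/p}g^{2}\right)d\mu
=K\Big(1+\left(2^{1-1/p}-1\right)\int g^{2}d\mu\Big).
\]
It remains to note that $g=1$ where $x\cdot\nu>R$.
\end{proof}

\begin{proposition}\label{compact}
If $\|U_{k}\|^{2}\to d$ and $P(U_{k})\to d$, then, after translations, a
subsequence of $U_{k}$ converges in $\HH$ to an element of $\G$.
\end{proposition}

\begin{proof}
Let $\mu_{k}=G(U_{k})\,dx/P(U_{k})$. The functions $t\mapsto\mu_{k}\{x_{j}>t\}$
are continuous, so we may translate $U_{k}$ in such a way that
$\mu_{k}\{x_{j}>0\}=\mu_{k}\{x_{j}<0\}=1/2$ for $j=1,\dots,n$. Let
$Q_{R}=(-R,R)^{n}$. Lemma \ref{half}, used in the $2n$ directions $\pm e_{j}$,
gives
\[
\limsup_{k\to\infty}\mu_{k}(\R^{n}\setminus Q_{R})\leq C/R^{2},
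\]
with $C$ independent of $R$. Along a subsequence, $U_{k}\rightharpoonup U$ in
$\HH$. By the Rellich--Kondrachov theorem, $U_{k}\to U$ in $L^{2p}(Q_{R})$ for
every $R$. Hence
\[
P(U)\geq\lim_{k\to\infty}\int_{Q_{R}}G(U_{k})\geq d\,(1-C/R^{2}),
\]
and so $P(U)\geq d$. Now \eqref{sob} and weak lower semicontinuity yield
\[
d\leq d^{1-1/p}P(U)^{1/p}\leq\|U\|^{2}\leq\lim\|U_{k}\|^{2}=d .
\]
Thus $U\in\G$ by \eqref{G}. The norms converge, so the convergence is strong.
\end{proof}

\subsection{Bound states}

This subsection serves only for Theorems \ref{main2} and \ref{main3}. The
energy associated with \eqref{single} is
\[
\E_{\beta}(u)=\frac12\|\nabla u\|_{2}^{2}-\frac{1+\beta}{2p}\|u\|_{2p}^{2p}.
\]

\begin{corollary}\label{scalar}
Let $z=z_{\beta}^{\om}$, and let $u_{k}\in H^{1}(\R^{n},\C)$ satisfy
$\|u_{k}\|_{2}\to\|z\|_{2}$. Then $\liminf\E_{\beta}(u_{k})\geq\E_{\beta}(z)$.
If moreover $\E_{\beta}(u_{k})\to\E_{\beta}(z)$, then
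$\dist(u_{k},\Orb_{\beta}^{\om})\to0$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{energy} and Proposition \ref{compact} to \eqref{single}. Any
subsequence with $\limsup\E_{\beta}(u_{k})\leq\E_{\beta}(z)$ has a further
subsequence that converges, after translations, to a point of
$\Orb_{\beta}^{\om}$. Both claims follow.
\end{proof}

For $z=z_{\beta}^{\om}$, the function $D(y)=\|z^{p}(\cdot-y)-z^{p}\|_{2}$ is
continuous and tends to $\sqrt2\,\|z^{p}\|_{2}$ at infinity. It vanishes only at
$y=0$, because a nonzero $L^{2}$ function has no period. Consequently
\begin{equation}\label{D}
D(y_{k})\to0\quad\Longrightarrow\quad y_{k}\to0 .
\end{equation}

The last result of this section only identifies the set $\B$, and is not needed
for the stability of $\G$, $\Se$ or $\Z$. For $p<2$, the fact that ground states
have no trivial component is in \cite{man}. The comparison of norms in case c)
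is in the spirit of \cite{si}; see also \cite{co1}.

\begin{proposition}\label{cara}
Assume \eqref{pzero} and $\om_{1}=\om_{2}=\om$.
\begin{itemize}
\item[a)] If $\beta=0$, then $\B=\Orb_{0}^{\om}\times\Orb_{0}^{\om}$.
\item[b)] If $\beta>0$ and $p<2$, or if $(p,\beta)=(2,1)$, then $\B$ is a dense
subset of $\G$.
\item[c)] In all other cases $\B=\Z$.
\end{itemize}
\end{proposition}

\begin{proof}
a) For $\beta=0$ the minimization on $\nh_{2}$ splits into two scalar problems.

b) A ground state minimizes $\|U\|^{2}/P(U)^{1/p}$ and lies on $\nh$, so it
solves \eqref{ell}. Let $\G^{*}$ be the set of ground states with two nonzero
components. Then $\G^{*}\subset\nh_{2}\subset\nh$, so $\B=\G^{*}$ as soon as
$\G^{*}\neq\emptyset$. Since $\G\neq\emptyset$ (apply Proposition \ref{compact}
to a minimizing sequence on $\nh$), it suffices to show that $\G^{*}$ is dense
in $\G$. Suppose that $(u,0)\in\G$, the case of $(0,u)$ being symmetric. For
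small $s>0$, the function $U_{s}=(u\cos s,u\sin s)$ satisfies
\[
\|U_{s}\|^{2}=d,\qquad
P(U_{s})=d\left(\cos^{2p}s+\sin^{2p}s+2\beta\cos^{p}s\,\sin^{p}s\right).
\]
If $p<2$, then $P(U_{s})=d(1+2\beta s^{p}+O(s^{2}))>d$, against \eqref{sob}; so
$\G^{*}=\G$. If $(p,\beta)=(2,1)$, then $U_{s}\in\G^{*}$ and $U_{s}\to(u,0)$ as
$s\to0$.

c) Here $\beta>0$ and $2\leq p<3$. Write $z=z_{\beta}^{\om}$. We have
$\Z\subset\nh_{2}\subset\nh$, and $\|U\|^{2}=2\|z\|^{2}$ on $\Z$. So it is enough
to show that any $U\in\nh_{2}$ with $\|U\|^{2}\leq2\|z\|^{2}$ lies in $\Z$. Put
$t_{j}=\|u_{j}\|_{2p}^{2}/\|z\|_{2p}^{2}>0$, and recall that
$\|z\|^{2}=(1+\beta)\|z\|_{2p}^{2p}$. The scalar form of \eqref{sob}, the
definition of $\nh_{2}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{t}
t_{j}\leq\frac{\|u_{j}\|^{2}}{\|z\|^{2}}\leq
\frac{t_{j}^{p}+\beta(t_{1}t_{2})^{p/2}}{1+\beta},\qquad j=1,2 .
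\end{equation}
In particular $t_{1}+t_{2}\leq2$. We claim that $t_{1}=t_{2}=1$.

If $p=2$, both $t_{1}+\beta t_{2}$ and $t_{2}+\beta t_{1}$ are at least
$1+\beta$, while their sum is at most $2(1+\beta)$. So both equal $1+\beta$, and
the claim follows from $\beta\neq1$.

If $p>2$, divide \eqref{t} by $t_{j}^{p/2}$ and sum over $j$. This gives
$\varphi(t_{1})+\varphi(t_{2})\geq0$, where $\varphi(t)=t^{p/2}-t^{1-p/2}$ is
strictly increasing. For $|s|<1$ let $\psi(s)=\varphi(1+s)+\varphi(1-s)$. Then
$\psi(0)=\psi'(0)=0$ and
\[
\psi''(s)=\tfrac p2\left(\tfrac p2-1\right)
\left[h_{s}\left(2-\tfrac p2\right)-h_{s}\left(1+\tfrac p2\right)\right],
\qquad h_{s}(r)=(1+s)^{-r}+(1-s)^{-r}.
\]
For $s\neq0$ the function $h_{s}$ is convex and
$h_{s}'(0)=-\log(1-s^{2})>0$, so it is strictly increasing on $[0,\infty)$. As
$0<2-\frac p2<1+\frac p2$, we get $\psi''(s)<0$, and hence $\psi(s)<0$, for
$s\neq0$. Now $0\leq\varphi(t_{1})+\varphi(t_{2})\leq\psi(t_{1}-1)$ forces
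$t_{1}=1$, and symmetrically $t_{2}=1$.

By the claim, equality holds throughout \eqref{t}. Thus
$u_{j}\in\Orb_{\beta}^{\om}$, by the scalar form of \eqref{G}. Equality in the
Cauchy--Schwarz inequality gives $|u_{1}|=|u_{2}|$. Since $D$ vanishes only at
the origin, the two components have the same center, and $U\in\Z$.
\end{proof}

\begin{remark}\label{differ}
Clearly $\B\neq\Z$ in case a). The same is true for $p<2$ and
$0<\beta<2^{p-1}-1$. Indeed, $(\sqrt2z,0)$ then has the same norm as $(z,z)$ and
a larger value of $P$, so $(z,z)\notin\G=\B$.
\end{remark}

\section{Proofs of the Main Results}\label{proofs}

If a set $\F$ is not orbitally stable, there are $\eps_{0}>0$, solutions
$\Phi_{k}$ of \eqref{schr} and times $t_{k}$ such that
$\Psi_{k}=(\psi_{k,1},\psi_{k,2})=\Phi_{k}(t_{k})$ satisfies
\begin{equation}\label{absurd}
\dist(\Phi_{k}^{0},\F)\to0,\qquad \dist(\Psi_{k},\F)\geq\eps_{0}.
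\end{equation}
All our sets $\F$ are bounded and invariant under translations. The masses and
the energy are uniformly continuous on bounded subsets of $\HH$.

\subsection{Stability of the ground state standing waves}\label{pground}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{compact}, applied to a minimizing sequence on $\nh$, shows that
$\G\neq\emptyset$. Suppose that \eqref{absurd} holds with $\F=\G$. By the first
part of Lemma \ref{energy} and by \eqref{cons},
\[
\|\Psi_{k}\|_{2,\om}^{2}=\|\Phi_{k}^{0}\|_{2,\om}^{2}\to\gamma,\qquad
\E(\Psi_{k})=\E(\Phi_{k}^{0})\to c .
\]
By the second part, $\|\Psi_{k}\|^{2}\to d$ and $P(\Psi_{k})\to d$. Proposition
\ref{compact} then gives $\dist(\Psi_{k},\G)\to0$ along a subsequence,
contradicting \eqref{absurd}.
\end{proof}

\subsection{Stability of bound state standing waves}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that \eqref{absurd} holds with $\F=\Se$. Passing to a subsequence and
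exchanging the indices if necessary, we may assume that the data approach
$\Orb_{0}^{\om_{1}}\times\{0\}$. With $z=z_{0}^{\om_{1}}$, \eqref{cons} gives
\[
\|\psi_{k,1}\|_{2}\to\|z\|_{2},\qquad\|\psi_{k,2}\|_{2}\to0,\qquad
\E(\Psi_{k})\to\E_{0}(z).
\]
By \eqref{gn} and $\sigma<1$, the sequence $\Psi_{k}$ is bounded in $\HH$. The
scalar form of \eqref{gn} then shows that $\psi_{k,2}\to0$ in $L^{2p}$.
Therefore
\[
\E_{0}(\psi_{k,1})+\tfrac12\|\nabla\psi_{k,2}\|_{2}^{2}
=\E(\Psi_{k})+o(1)\to\E_{0}(z).
\]
By the first part of Corollary \ref{scalar}, $\|\nabla\psi_{k,2}\|_{2}\to0$ and
$\E_{0}(\psi_{k,1})\to\E_{0}(z)$. By the second part,
$\dist(\psi_{k,1},\Orb_{0}^{\om_{1}})\to0$. Hence $\dist(\Psi_{k},\Se)\to0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In case b) of Proposition \ref{cara} we have
$\dist(\cdot,\B)=\dist(\cdot,\G)$, so $\B$ is stable by Theorem \ref{main}. It
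remains to treat $\F=\Z$ for $\beta>0$, and
$\F=\Orb_{0}^{\om}\times\Orb_{0}^{\om}$ for $\beta=0$. Suppose that
\eqref{absurd} holds, and write $z=z_{\beta}^{\om}$. By \eqref{cons},
$\|\psi_{k,j}\|_{2}\to\|z\|_{2}$ for $j=1,2$, and
\[
\E(\Psi_{k})=\E_{\beta}(\psi_{k,1})+\E_{\beta}(\psi_{k,2})
+\frac{\beta}{2p}\big\||\psi_{k,1}|^{p}-|\psi_{k,2}|^{p}\big\|_{2}^{2}
\longrightarrow2\E_{\beta}(z).
\]
By Corollary \ref{scalar}, each of the first two terms tends to $\E_{\beta}(z)$,
the third tends to zero, and
\[
\psi_{k,j}=e^{i\theta_{k,j}}z(\cdot-y_{k,j})+o(1)\quad\text{in }H^{1}
\]
for suitable $\theta_{k,j}$ and $y_{k,j}$. If $\beta=0$, this already
contradicts \eqref{absurd}. If $\beta>0$, the vanishing of the third term gives
$D(y_{k,1}-y_{k,2})\to0$, because $u\mapsto|u|^{p}$ is Lipschitz from bounded
subsets of $L^{2p}$ into $L^{2}$. By \eqref{D}, $y_{k,1}-y_{k,2}\to0$. Hence
$\dist(\Psi_{k},\Z)\to0$, again a contradiction.
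\end{proof}

\section{Conclusions}

The stability of the ground states has been derived from the conservation laws
by testing the single inequality \eqref{sob} in two ways. A dilation shows that
the orbit stays almost optimal in \eqref{sob}; this is the only place where
$p<1+2/n$ is needed. A cutoff along a bisecting hyperplane shows that almost
optimal functions are tight. Apart from H\"older's inequality and weak
compactness, the only tools are the Sobolev and Rellich--Kondrachov theorems.
The existence of ground states is obtained along the way.

Lemma \ref{half} relies on the sign and the homogeneity of $G$, so it does not
cover all the couplings allowed in \cite{co2}. The instability results of
\cite{mmp} for $p\geq1+2/n$ are of a different nature, and we have not
revisited them.

\end{document}
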